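\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{definition}[remark]{Definition}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{corollary}[remark]{Corollary}
\newtheorem{lemma}[remark]{Lemma}
\renewcommand{\labelenumi}{\roman{enumi})}
\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakBo}{\mathfrak{B}^{\dagger}}
\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hbeta}{\widehat{\beta}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hDelta}{\widehat{\Delta}}
\newcommand{\lt}{\triangleleft}
\newcommand{\rt}{\triangleright}
\newcommand{\ket}[1]{|#1\rangle}
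\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Hsource}{H\,{}_{\hbeta}\!\otimes_{\alpha}H}
\newcommand{\Hrange}{H\,{}_{\alpha}\!\otimes_{\beta}H}

\title{$C^{*}$-pseudo-multiplicative unitaries beyond regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a leg of a $C^{*}$-pseudo-multiplicative unitary is a concrete Hopf $C^{*}$-bimodule. Regularity is replaced by a Liouville property and the existence of an approximate unit, which together are necessary and sufficient. A leg of a weakly regular unitary is a Hopf $C^{*}$-bimodule if and only if it satisfies the conclusion of Kaplansky's density theorem. In that case, the coefficients of every unitary corepresentation span a $C^{*}$-algebra. Examples show that exactly one leg can be a Hopf $C^{*}$-bimodule, and that weak regularity alone does not suffice.
\end{abstract}

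\section{Introduction}

Slicing a multiplicative unitary $V$ produces three norm-closed algebras: the legs $A$ and $\hA$, and an auxiliary algebra $C$ \cite{bs}. None of them need be self-adjoint \cite{bsv}. The same algebras are attached to the $C^{*}$-pseudo-multiplicative unitaries that Timmermann introduced for the study of quantum groupoids. His main theorem \cite[Theorem 4.14]{t07} says that both legs are concrete Hopf $C^{*}$-bimodules if $V$ is regular, which means that $C$ is the algebra of compact operators on a certain $C^{*}$-module.

Several other sufficient conditions are known. The argument for regular unitaries extends to semi-regular ones and to the case $C=C^{*}$; compare \cite{baaj,br,t12}. For ordinary multiplicative unitaries, one can assume manageability or modularity instead \cite{w96,sw}. All of these conditions treat the two legs together. Less is known when $C$ is only assumed to be large in a weak topology. Maes and Van Daele \cite{mvd} showed that the weak closures of the legs of a multiplicative unitary are then self-adjoint, and left the question for the norm closures open. For manageable pseudo-multiplicative unitaries, Enock \cite{enock} showed that the intersection of a norm-closed leg with its adjoint is weakly dense in the leg, and obtained self-adjointness for commutative bases.

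Here we replace regularity by conditions that are necessary and sufficient, and that apply to each leg separately (Theorem \ref{theorem:main}). For arbitrary $V$, the leg $A$ is a Hopf $C^{*}$-bimodule if and only if $A$ has a bounded right approximate unit and certain superharmonic operators are harmonic. We call the latter condition the Liouville property. If $V$ is weakly regular, the approximate unit is not needed. It then suffices, for example, that the unit ball of $A$ be weakly dense in that of the von Neumann algebra it generates, in all representations induced from the base. It also suffices that every superharmonic operator be harmonic, a condition that involves no norm closure. In the weakly regular case the conclusion extends to all unitary corepresentations, as it does for regular unitaries \cite{bs,t12} and for manageable multiplicative unitaries \cite{w96}.

The method is to apply a non-normal representation to the second leg of $V$. The result is a contraction $U$ that still satisfies the pentagon equation, and the failure of $U$ to be isometric is recorded by the superharmonic operator $U^{*}U$. Automatic unitarity has been studied before for isometric corepresentations of locally compact quantum groups \cite{bds} and for contractive corepresentations of compact and discrete quantum groups \cite{ky}. In our setting there is neither a Haar weight nor an antipode.

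Two examples delimit the theorem. In the first, $A$ is a Hopf $C^{*}$-bimodule while $\hA$ and $C$ are not self-adjoint, so none of the earlier conditions applies. The second is a weakly regular unitary neither of whose legs is a $C^{*}$-algebra. Thus the analogue of the question of Maes and Van Daele has a negative answer for $C^{*}$-pseudo-multiplicative unitaries. Over the trivial base, we reduce their question to the Kaplansky property but do not settle it. We also do not know whether self-adjointness of both legs forces $C=C^{*}$.

\paragraph{Organization}
We begin by recalling the definitions and results that we need from \cite{t07}.

In Section \ref{section:coreps}, we introduce contractive corepresentations and superharmonic operators.

In Section \ref{section:legs}, we define weak regularity and the Liouville property and prove the main theorem.

Section \ref{section:examples} contains the two examples and an application to continuous fields of locally compact quantum groups.

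\paragraph{Preliminaries}
Square brackets denote norm-closed linear spans, and inner products are linear in the second variable. Representations of $C^{*}$-algebras preserve the involution but may be degenerate. Let $E$ be a $C^{*}$-module \cite{lance} and $\sigma$ a representation of its coefficient algebra on a Hilbert space $L$. For $\xi\in E$, we write $\ket{\xi}\colon L\to E\otimes_{\sigma}L$ for the map $\zeta\mapsto\xi\otimes\zeta$, and $\bra{\xi}$ for its adjoint. The operators $\bra{\xi}$ separate the points of $E\otimes_{\sigma}L$. We call the Hilbert spaces $E\otimes_{\sigma}L$ the \emph{fibers} of $E$.

A $C^{*}$-base $\frakb=(\frakH,\frakB,\frakBo)$ is given by two commuting nondegenerate $C^{*}$-algebras on a Hilbert space $\frakH$. Exchanging them gives the base $\frakb^{\dagger}$. A $C^{*}$-factorization of $H$ over $\frakb$ is a closed subspace $\alpha\subseteq\cL(\frakH,H)$ with $[\alpha^{*}\alpha]=\frakB$, $[\alpha\frakB]=\alpha$ and $[\alpha\frakH]=H$. It is a $C^{*}$-module over $\frakB$, and $\rho_{\alpha}(b^{\dagger})\xi=\xi b^{\dagger}$ defines a representation $\rho_{\alpha}$ of $\frakBo$ on $H$.

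Throughout, $\alpha$ is a $C^{*}$-factorization of $H$ over $\frakb$, and $\beta,\hbeta$ are $C^{*}$-factorizations over $\frakb^{\dagger}$. They are pairwise compatible, that is, the representation associated to each acts nondegenerately on the other two modules. The relative tensor product
\[
\Hrange=\alpha\otimes_{\rho_{\beta}}H\cong\beta\otimes_{\rho_{\alpha}}H
\]
comes with operators $\ket{\xi}_{1}$ and $\ket{\eta}_{2}$ for $\xi\in\alpha$, $\eta\in\beta$, and with factorizations $\alpha\rt\gamma=[\ket{\alpha}_{1}\gamma]$ and $\gamma\lt\beta=[\ket{\beta}_{2}\gamma]$. The same notation is used for $\Hsource$.

We fix a $C^{*}$-pseudo-multiplicative unitary $V\colon\Hsource\to\Hrange$. Thus
\begin{equation}\label{eq:intertwine}
V(\alpha\lt\alpha)=\alpha\rt\alpha,\quad
V(\hbeta\rt\beta)=\hbeta\lt\beta,\quad
V(\hbeta\rt\hbeta)=\alpha\rt\hbeta,\quad
V(\beta\lt\alpha)=\beta\lt\beta,
\end{equation}
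and $V_{12}V_{13}V_{23}=V_{23}V_{12}$, in a sense spelled out in Subsection \ref{subsection:coreps}. For $\xi,\xi'\in\alpha$ and $\eta\in\hbeta$, put $a_{\xi,\eta}=\bra{\xi}_{1}V\ket{\eta}_{1}$ and $c_{\xi,\xi'}=\bra{\xi}_{1}V\ket{\xi'}_{2}$, and let
\[
A=[\bra{\alpha}_{1}V\ket{\hbeta}_{1}],\quad
\hA=[\bra{\beta}_{2}V\ket{\alpha}_{2}],\quad
C=[\bra{\alpha}_{1}V\ket{\alpha}_{2}],\quad
\Delta(a)=V(a\otimes1)V^{*}.
\]
By \cite[Section 4]{t07} and \eqref{eq:intertwine}, these three spaces are algebras, and
\[
[A\hbeta]=\hbeta=[A^{*}\hbeta],\qquad [C\alpha]=\alpha=[C^{*}\alpha].
\]
In particular, $A$ acts on the fibers of $\hbeta$, and $C$ acts on those of $\alpha$. The unitary $V$ is \emph{regular} if $C=[\alpha\alpha^{*}]$, and \emph{semi-regular} if $C\supseteq[\alpha\alpha^{*}]$.

The opposite unitary $V^{op}=\Sigma V^{*}\Sigma$, where $\Sigma$ is the flip, satisfies $A(V^{op})=\hA^{*}$ and $C(V^{op})=C^{*}$. We therefore state our results for $A$; those for $\hA$ follow by passing to $V^{op}$.

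For a nondegenerate $C^{*}$-algebra $B\subseteq\cL(H)$ that is stable under multiplication by $\rho_{\alpha}(\frakBo)$ and $\rho_{\beta}(\frakB)$, the fiber product $B\ast B$ consists of all $T\in\cL(\Hrange)$ such that
\[
T\ket{\alpha}_{1},\,T^{*}\ket{\alpha}_{1}\subseteq[\ket{\alpha}_{1}B]
\quad\text{and}\quad
T\ket{\beta}_{2},\,T^{*}\ket{\beta}_{2}\subseteq[\ket{\beta}_{2}B].
\]
A concrete Hopf $C^{*}$-bimodule is such an algebra together with a coassociative morphism $B\to B\ast B$; see \cite[Definition 3.16]{t07}. The proof of \cite[Theorem 4.14]{t07} uses regularity only through the self-adjointness of the legs, and so establishes the following fact.

\begin{proposition}[Timmermann]\label{proposition:timmermann}
If $A=A^{*}$, then $(\frakb,H,A,\alpha,\beta,\Delta)$ is a concrete Hopf $C^{*}$-bimodule. \qed
\end{proposition}

\section{Contractive corepresentations}\label{section:coreps}

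The image of $V$ under a non-normal representation of its second leg need not be unitary. In this section, we set up the calculus needed to handle such images.

\subsection{Definition and basic properties}\label{subsection:coreps}

By a \emph{module} we mean a Hilbert space $L$ with commuting representations $\sigma_{\alpha}$ of $\frakBo$ and $\sigma_{\beta}$ of $\frakB$. We put
\[
L_{s}=\hbeta\otimes_{\sigma_{\alpha}}L,\qquad L_{r}=\alpha\otimes_{\sigma_{\beta}}L.
\]
For $(H,\rho_{\alpha},\rho_{\beta})$, these are the source and the range of $V$. We consider operators $U\colon L_{s}\to L_{r}$ such that, for all $b\in\frakB$ and $b^{\dagger}\in\frakBo$,
\begin{equation}\label{eq:U-intertwine}
\begin{gathered}
U(\rho_{\alpha}(b^{\dagger})\otimes1)=(1\otimes\sigma_{\alpha}(b^{\dagger}))U,\qquad
U(1\otimes\sigma_{\beta}(b))=(\rho_{\hbeta}(b)\otimes1)U,\\
U(\rho_{\beta}(b)\otimes1)=(\rho_{\beta}(b)\otimes1)U.
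\end{gathered}
\end{equation}
The \emph{coefficients} of $U$ are the operators $U_{\xi,\eta}=\bra{\xi}U\ket{\eta}\in\cL(L)$, where $\xi\in\alpha$ and $\eta\in\hbeta$. Their closed span is denoted by $A_{U}$. In terms of coefficients, \eqref{eq:U-intertwine} reads
\begin{equation}\label{eq:U-coefficients}
U_{\xi,\rho_{\alpha}(b^{\dagger})\eta}=\sigma_{\alpha}(b^{\dagger})U_{\xi,\eta},\quad
U_{\rho_{\hbeta}(b)^{*}\xi,\eta}=U_{\xi,\eta}\sigma_{\beta}(b),\quad
U_{\rho_{\beta}(b)^{*}\xi,\eta}=U_{\xi,\rho_{\beta}(b)\eta}.
\end{equation}
Since also $U_{\xi b,\eta}=\sigma_{\beta}(b)^{*}U_{\xi,\eta}$, we have
\begin{equation}\label{eq:U-module}
[\sigma_{\alpha}(\frakBo)A_{U}]=A_{U}=[\sigma_{\beta}(\frakB)A_{U}].
\end{equation}

The pentagon equation involves the following five Hilbert spaces:
\begin{align*}
L^{1}&=\hbeta\otimes_{\rho_{\alpha}\otimes1}L_{s}\cong(\hbeta\rt\hbeta)\otimes_{\sigma_{\alpha}}L,&
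L^{2}&=\alpha\otimes_{\rho_{\beta}\otimes1}L_{s}\cong(\alpha\rt\hbeta)\otimes_{\sigma_{\alpha}}L,\\
L^{3}&=\alpha\otimes_{\rho_{\beta}\otimes1}L_{r}\cong(\alpha\rt\alpha)\otimes_{\sigma_{\beta}}L,&
L^{4}&=\alpha\otimes_{\rho_{\hbeta}\otimes1}L_{r}\cong(\alpha\lt\alpha)\otimes_{\sigma_{\beta}}L,\\
L^{5}&=\hbeta\otimes_{1\otimes\sigma_{\alpha}}L_{r}\cong\alpha\otimes_{1\otimes\sigma_{\beta}}L_{s}.
\end{align*}
The first three identifications send $\xi\otimes\xi'\otimes\zeta$ to $\ket{\xi}_{1}\xi'\otimes\zeta$. The fourth sends it to $\ket{\xi}_{2}\xi'\otimes\zeta$, and the fifth exchanges the first two factors. We give the index $2$ to the outer factor $\alpha$ in $L^{4}$ and in the second description of $L^{5}$, and the index $1$ to all other outer factors.

By \eqref{eq:intertwine}, $V\otimes1$ defines unitaries $V_{12}\colon L^{1}\to L^{2}$ and $V_{12}\colon L^{4}\to L^{3}$. By \eqref{eq:U-intertwine}, $1\otimes U$ defines operators
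\[
U_{23}\colon L^{1}\to L^{5},\qquad U_{23}\colon L^{2}\to L^{3},\qquad U_{13}\colon L^{5}\to L^{4}.
\]
Kets and bras with index $1$ intertwine $U_{23}$ and $U$, and those with index $2$ intertwine $U_{13}$ and $U$. Evaluation on elementary tensors gives
\begin{equation}\label{eq:ketbra}
\bra{\xi}_{2}\ket{\eta}_{1}=\ket{\eta}\bra{\xi},\qquad
\bra{\xi}_{1}V_{12}\ket{\eta}_{1}=a_{\xi,\eta}\otimes1,\qquad
\bra{\xi}_{1}V_{12}\ket{\xi'}_{2}=c_{\xi,\xi'}\otimes1
\end{equation}
for $\xi,\xi'\in\alpha$ and $\eta\in\hbeta$. The first operator is the composition $L_{r}\to L^{5}\to L_{s}$, the second acts on $L_{s}$, and the third on $L_{r}$. Consequently,
\begin{equation}\label{eq:products}
\bra{\xi}\bra{\xi'}_{2}U_{13}U_{23}\ket{\eta}_{1}\ket{\eta'}=U_{\xi,\eta}U_{\xi',\eta'},\qquad
\bra{\xi}\bra{\xi'}_{1}U_{23}\ket{\xi''}_{1}\ket{\eta}=U_{\xi,\rho_{\beta}(\xi'^{*}\xi'')\eta}.
\end{equation}

\begin{definition}
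A \emph{corepresentation} of $V$ on a module $L$ is a contraction $U\colon L_{s}\to L_{r}$ that satisfies \eqref{eq:U-intertwine} and
\begin{equation}\label{eq:pentagon}
V_{12}U_{13}U_{23}=U_{23}V_{12}\colon L^{1}\to L^{3}.
\end{equation}
\end{definition}

For $U=V$, equation \eqref{eq:pentagon} is the pentagon equation of \cite{t07}. So $V$ is a unitary corepresentation, and $A_{V}=A$.

\begin{lemma}\label{lemma:spans}
For every corepresentation $U$, we have $[A_{U}A_{U}]=A_{U}$ and
\begin{align}
[(A^{*}\otimes1)U^{*}\ket{\alpha}]&=[U^{*}\ket{\alpha}A_{U}^{*}],\label{eq:span-A}\\
[(C^{*}\otimes1)U\ket{\hbeta}]&=[U\ket{\hbeta}A_{U}].\label{eq:span-C}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:intertwine},
\[
[V_{12}\ket{\hbeta}_{1}\ket{\hbeta}]=[\ket{\alpha}_{1}\ket{\hbeta}],\qquad
[V_{12}\ket{\alpha}_{2}\ket{\alpha}]=[\ket{\alpha}_{1}\ket{\alpha}].
\]
The first assertion now follows from \eqref{eq:products} and \eqref{eq:pentagon}. Using \eqref{eq:ketbra}, we also find
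\begin{align*}
[\bra{\alpha}U(A\otimes1)]
&=[\bra{\alpha}\bra{\alpha}_{1}U_{23}V_{12}\ket{\hbeta}_{1}]
=[\bra{\alpha}\bra{\alpha}_{2}U_{13}U_{23}\ket{\hbeta}_{1}]
=[A_{U}\bra{\alpha}U],\\
[(C^{*}\otimes1)U\ket{\hbeta}]
&=[\bra{\alpha}_{2}V_{12}^{*}U_{23}\ket{\alpha}_{1}\ket{\hbeta}]
=[\bra{\alpha}_{2}U_{13}U_{23}\ket{\hbeta}_{1}\ket{\hbeta}]
=[U\ket{\hbeta}A_{U}].\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lemma:transfer}
Let $U$ be a corepresentation, $M$ a module, and $W\colon M_{s}\to M_{r}$ a contraction satisfying \eqref{eq:U-intertwine}. Suppose that $W_{\xi,\eta}=\phi(U_{\xi,\eta})$ for all $\xi,\eta$ and some bounded homomorphism $\phi\colon A_{U}\to\cL(M)$. Then $W$ is a corepresentation.
\end{lemma}
\begin{proof}
Equation \eqref{eq:pentagon} says that
\[
\bra{\Xi}U_{13}U_{23}\ket{\Theta}=\bra{V\Xi}U_{23}\ket{V\Theta}
\quad\text{for all }\Xi\in\alpha\lt\alpha,\ \Theta\in\hbeta\rt\hbeta.
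\]
By \eqref{eq:products} and continuity, each side lies in $A_{U}$ and is mapped by $\phi$ to the corresponding expression for $W$.
\end{proof}

In particular, let $e\in\cL(L)$ be a projection that commutes with $\sigma_{\alpha}$ and $\sigma_{\beta}$, and whose range is invariant under $A_{U}$ or under $A_{U}^{*}$. Then
\[
U^{e}:=(1\otimes e)U(1\otimes e)
\]
is a corepresentation, both on $L$ and on $eL$.

\subsection{Superharmonic operators}

The spaces $L_{s},L^{1},L^{2}$ and the unitary $V_{12}\colon L^{1}\to L^{2}$ do not involve $\sigma_{\beta}$. They are therefore defined for every fiber $L_{s}$ of $\hbeta$. If $P\in\cL(L_{s})$ commutes with $\rho_{\alpha}\otimes1$ and $\rho_{\beta}\otimes1$, then $P_{23}:=1\otimes P$ acts on $L^{1}$ and on $L^{2}$.

\begin{definition}
A positive operator $P$ on a fiber of $\hbeta$ is \emph{superharmonic} if it commutes with $\rho_{\alpha}\otimes1$ and $\rho_{\beta}\otimes1$ and
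\[
V_{12}^{*}P_{23}V_{12}\leq P_{23}.
\]
It is \emph{harmonic} if equality holds. It is \emph{excessive} if it is superharmonic and
\begin{equation}\label{eq:excessive}
(a\otimes1)^{*}P(a\otimes1)\leq\|a\|^{2}P\quad\text{for all }a\in A.
\end{equation}
\end{definition}

By \eqref{eq:ketbra}, the operator $\bra{\xi}_{1}(P_{23}V_{12}-V_{12}P_{23})\ket{\eta}_{1}$ is the commutator of $P$ and $a_{\xi,\eta}\otimes1$. Hence a superharmonic operator is harmonic if and only if it commutes with $A\otimes1$.

\begin{proposition}\label{proposition:isometric}
Let $U$ be a corepresentation on a module $L$.
\begin{enumerate}
\item The operator $U^{*}U$ is superharmonic. If it is harmonic, then $U$ is isometric on $\hbeta\otimes[A_{U}L]$, and $A_{U}$ annihilates no nonzero vector of $[A_{U}L]$.
\item If $UU^{*}$ commutes with $C\otimes1$, then $U^{*}$ is isometric on $[\ket{\alpha}A_{U}^{*}L]$.
\end{enumerate}
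\end{proposition}
\begin{proof}
i) The operator $P=U^{*}U$ has the required commutation properties by \eqref{eq:U-intertwine}, and \eqref{eq:pentagon} gives
\[
P_{23}-V_{12}^{*}P_{23}V_{12}=U_{23}^{*}(1-U_{13}^{*}U_{13})U_{23}\geq0.
\]
If this difference vanishes, then $(1-U_{13}^{*}U_{13})U_{23}=0$. Multiplying by $\bra{\xi}_{2}$ on the left and by $\ket{\eta}_{1}\ket{\eta'}$ on the right, we obtain $(1-P)\ket{\eta}U_{\xi,\eta'}=0$. So $U$ is isometric on $\hbeta\otimes[A_{U}L]$.

Now let $\zeta\in[A_{U}L]$ and $A_{U}\zeta=0$. Then $U(\eta\otimes\zeta)=0$, and hence $\eta\otimes\zeta=0$, for all $\eta\in\hbeta$. Thus $\sigma_{\alpha}(\frakBo)\zeta=0$, and $\zeta=0$ by \eqref{eq:U-module}.

ii) By \eqref{eq:ketbra}, the operator $\bra{\xi}_{1}(U_{23}U_{23}^{*}V_{12}-V_{12}U_{13}U_{13}^{*})\ket{\xi'}_{2}$ is the commutator of $UU^{*}$ and $c_{\xi,\xi'}\otimes1$. The assumption and \eqref{eq:pentagon} therefore imply
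\[
U_{13}U_{13}^{*}=V_{12}^{*}U_{23}U_{23}^{*}V_{12}=U_{13}U_{23}U_{23}^{*}U_{13}^{*}.
\]
Hence $(1-U_{23}U_{23}^{*})U_{13}^{*}=0$. Multiplying by $\bra{\eta}_{1}$ on the left and by $\ket{\xi'}_{2}\ket{\xi}$ on the right, we obtain $(1-UU^{*})\ket{\xi'}U_{\xi,\eta}^{*}=0$.
\end{proof}

\subsection{Images under representations}

Let $X$ be a unitary corepresentation on a module $K$, and let $\pi\colon\cL(K)\to\cL(L)$ be a unital representation, not necessarily normal. We regard $L$ as a module via $\pi\circ\sigma_{\alpha}$ and $\pi\circ\sigma_{\beta}$.

For a Hilbert space $K'$, put $\pi_{*}K'=\cL(K,K')\otimes_{\pi}L$. For $T\in\cL(K',K'')$, write $\pi(T)$ for $T\otimes1\colon\pi_{*}K'\to\pi_{*}K''$. This assignment preserves products and adjoints, and it extends $\pi$ because $\pi_{*}K\cong L$. The map $\xi\otimes\zeta\mapsto\pi(\ket{\xi})\zeta$ identifies $L_{s}$ and $L_{r}$ with closed subspaces of $\pi_{*}K_{s}$ and $\pi_{*}K_{r}$. We denote the projection onto $L_{r}$ by $E_{r}$ and put
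\[
X^{\pi}:=E_{r}\,\pi(X)|_{L_{s}}\colon L_{s}\to L_{r}.
\]
This contraction has coefficients $\pi(X_{\xi,\eta})$. By \eqref{eq:U-coefficients} and Lemma \ref{lemma:transfer}, it is a corepresentation. For $a\in A$, the subspace $L_{s}$ reduces $\pi(a\otimes1)$, and the restriction to $L_{s}$ is $a\otimes1$.

\begin{lemma}\label{lemma:excessive}
Let $U=X^{\pi}$, and let $f\in\cL(L)$ be a projection that commutes with $\sigma_{\alpha},\sigma_{\beta}$ and has $A_{U}^{*}$-invariant range. Then $U^{f}=(1\otimes f)U$, and $(U^{f})^{*}U^{f}$ is excessive.
\end{lemma}
\begin{proof}
The first assertion holds because $fU_{\xi,\eta}=fU_{\xi,\eta}f$. Let $F$ be the projection of $\pi_{*}K_{s}$ onto
\[
\pi(X)^{*}(\alpha\otimes fL)=[\pi(X^{*}\ket{\alpha})fL].
\]
By \eqref{eq:span-A} for $X$, this subspace is invariant under $\pi(A^{*}\otimes1)$. Since $\pi(X)$ is unitary, $\|U^{f}v\|=\|Fv\|$ for $v\in L_{s}$. Hence, for $a\in A$,
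\[
\|U^{f}(a\otimes1)v\|=\|F\pi(a\otimes1)v\|=\|F\pi(a\otimes1)Fv\|\leq\|a\|\,\|U^{f}v\|.
\]
This is \eqref{eq:excessive}, and Proposition \ref{proposition:isometric} i) shows that $(U^{f})^{*}U^{f}$ is superharmonic.
\end{proof}

Two standard facts turn statements about all $\pi$ into statements about norm closures.

\begin{lemma}\label{lemma:tests}
\begin{enumerate}
\item Let $D\subseteq\cL(K)$ be a closed subspace and $T\in\cL(K)$. If $\pi(T)\zeta\in[\pi(D)\zeta]$ for all $\pi$ and all $\zeta\in L$, then $T\in D$.
\item Let $T\in\cL(K,K_{r})$. If $\pi(T)L\subseteq L_{r}$ for all $\pi$, then $T\in[\ket{\alpha}\bra{\alpha}T]$. The same holds with $K_{s},L_{s},\hbeta$ in place of $K_{r},L_{r},\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Every bounded functional on $\cL(K)$ has the form $\langle\zeta'|\pi(\,\cdot\,)\zeta\rangle$, so the Hahn--Banach theorem applies.

ii) Let $(k_{i})_{i}$ be an increasing approximate unit of the $C^{*}$-algebra $[\ket{\alpha}\bra{\alpha}]\subseteq\cL(K_{r})$. Then $\pi(k_{i})\to E_{r}$ strongly for every $\pi$. So the decreasing net $T^{*}(1-k_{i})T$ tends to $0$ at every state of $\cL(K)$, and in norm by Dini's theorem. Thus $k_{i}T\to T$. The proof for $\hbeta$ is the same.
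\end{proof}

\section{The legs without regularity}\label{section:legs}

We now show that the self-adjointness of $A$ is governed by the excessive operators.

\subsection{Weak regularity and the Liouville property}

\begin{definition}\label{definition:properties}
We say that
\begin{enumerate}
\item $V$ is \emph{weakly regular} if, on every fiber of $\alpha$, the weak closure of $C\otimes1$ is self-adjoint;
\item $V$ has the \emph{Liouville property} if every excessive operator on every fiber of $\hbeta$ is harmonic;
\item $A$ has the \emph{Kaplansky property} if, on every fiber of $\hbeta$, the set $\{a\otimes1\mid a\in A,\ \|a\|\leq1\}$ is weakly dense in the unit ball of the von Neumann algebra generated by $A\otimes1$.
\end{enumerate}
\end{definition}

\begin{remark}\label{remark:weakly-regular}
If $V$ is weakly regular, so is $V^{op}$. If $C=C^{*}$, then $V$ is weakly regular. So is every semi-regular $V$, because $C\otimes1$ and $[\alpha\alpha^{*}]\otimes1$ then have the same weak closure. An ordinary multiplicative unitary is weakly regular if $C$ is $\sigma$-weakly dense in $\cL(H)$, which is the condition used in \cite{mvd}.
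\end{remark}

\begin{lemma}\label{lemma:kaplansky}
Each of the following conditions implies the next.
\begin{enumerate}
\item $A^{*}A\subseteq A$.
\item On every fiber of $\hbeta$, the algebra $(A\cap A^{*})\otimes1$ is weakly dense in $A\otimes1$.
\item $A$ has the Kaplansky property.
\item $V$ has the Liouville property.
\end{enumerate}
Moreover, every norm-closed algebra $D$ of operators with $D^{*}D\subseteq D$ has a bounded right approximate unit.
\end{lemma}
\begin{proof}
For $D$ as in the last assertion, $B=[D^{*}D]$ is self-adjoint and satisfies $B\subseteq D$ and $BD\subseteq B$. So $B$ is a $C^{*}$-algebra. If $(u_{i})_{i}$ is an approximate unit of $B$ and $d\in D$, then $du_{i}\to d$ because $d^{*}d\in B$.

Assume i) and take $D=A$. Since $[B\hbeta]=\hbeta$, the net $u_{i}\otimes1$ converges strongly to $1$ on each fiber. Moreover, $u_{i}a\in B\subseteq A\cap A^{*}$ for $a\in A$. This proves ii). Kaplansky's density theorem for $A\cap A^{*}$ shows that ii) implies iii).

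Assume iii) and let $P$ be excessive. The set of all $T$ with $T^{*}PT\leq P$ is weakly closed, since the functions $T\mapsto\|P^{1/2}Tv\|$ are weakly lower semicontinuous. It therefore contains $u$ and $u^{*}$ for every unitary $u$ in the von Neumann algebra generated by $A\otimes1$. Thus $u^{*}Pu=P$ for all such $u$, and $P$ commutes with $A\otimes1$.
\end{proof}

\subsection{Self-adjointness}

In this subsection, $X$ is a unitary corepresentation on a module $K$, and $\pi$ ranges over the unital representations $\cL(K)\to\cL(L)$.

\begin{proposition}\label{proposition:selfadjoint}
If $V$ has the Liouville property and $A_{X}$ has a bounded right approximate unit, then $A_{X}$ is a $C^{*}$-algebra.
\end{proposition}
\begin{proof}
Fix $\pi$, put $U=X^{\pi}$, and let $g$ be the projection onto $[A_{U}L]$. It commutes with $\sigma_{\alpha}$ and $\sigma_{\beta}$ by \eqref{eq:U-module}. By Lemma \ref{lemma:excessive}, $U^{*}U$ is excessive, hence harmonic. So $U^{*}U$ is the identity on $\hbeta\otimes gL$, by Proposition \ref{proposition:isometric} i).

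We first show that $A_{U}(1-g)=0$. Let $\zeta\in(1-g)L$, let $(u_{i})_{i}$ be a bounded right approximate unit of $A_{X}$, and let $\zeta'\in gL$ be a weak cluster point of $(\pi(u_{i})\zeta)_{i}$. Then $\pi(a)\zeta'=\pi(a)\zeta$ for all $a\in A_{X}$. Hence $U(\eta\otimes\zeta)=U(\eta\otimes\zeta')$ for all $\eta\in\hbeta$, and
\[
\|U(\eta\otimes\zeta)\|^{2}
=\langle\eta\otimes\zeta|U^{*}U(\eta\otimes\zeta')\rangle
=\langle\zeta|\sigma_{\alpha}(\eta^{*}\eta)\zeta'\rangle=0.
\]
This proves the claim. In particular, $g$ commutes with $A_{U}$.

Now let $\zeta\in L$ be arbitrary, and let $e\leq g$ be the projection onto $[A_{U}\zeta]$. Lemma \ref{lemma:excessive} applies to $f=1-e$, so $(U^{f})^{*}U^{f}$ is harmonic. By Proposition \ref{proposition:isometric} i), the operator $(1\otimes f)U$ is isometric on
\[
\hbeta\otimes[fA_{U}L]=\hbeta\otimes(g-e)L.
\]
Since $U$ is a contraction, $(1\otimes e)U$ vanishes on this subspace, that is, $eA_{U}(g-e)=0$. Together with $A_{U}(1-g)=0$ and the invariance of $eL$, this shows that $e$ commutes with $A_{U}$.

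It follows that $A_{U}(g-e)\zeta=(g-e)A_{U}\zeta=0$. By the last assertion of Proposition \ref{proposition:isometric} i), $g\zeta=e\zeta$. Therefore, for each $a\in A_{X}$,
\[
\pi(a^{*})\zeta=\pi(a^{*})g\zeta=\pi(a^{*})e\zeta\in eL=[\pi(A_{X})\zeta].
\]
Lemma \ref{lemma:tests} i) gives $a^{*}\in A_{X}$.
\end{proof}

For weakly regular unitaries, the next result will supply the approximate unit.

\begin{proposition}\label{proposition:multiplier}
Let $V$ be weakly regular, and assume that $X^{\pi}$ is isometric on $\hbeta\otimes[\pi(A_{X})L]$ for every $\pi$. Then
\[
A_{X}^{*}A_{X}\subseteq A_{X}\quad\text{and}\quad[X\ket{\hbeta}A_{X}]=[\ket{\alpha}A_{X}].
\]
\end{proposition}
\begin{proof}
Fix $\pi$ and $\zeta\in L$, and let $e$ be the projection onto $M=[\pi(A_{X})\zeta]$. By assumption, the corepresentation $W=(X^{\pi})^{e}$ on $M$ is an isometry. It is a compression of the unitary $\pi(X)$, so it agrees with $\pi(X)$ on $M_{s}$.

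By \eqref{eq:span-C}, the range of $W$ is invariant under $C^{*}\otimes1$. Since $M_{r}$ is a fiber of $\alpha$, weak regularity implies that $WW^{*}$ commutes with $C\otimes1$. By Proposition \ref{proposition:isometric} ii), $W^{*}$ is isometric on $[\ket{\alpha}A_{W}^{*}M]$. Since $W$ is isometric and $\sigma_{\alpha}$ is nondegenerate on $M$, the algebra $A_{W}$ annihilates no nonzero vector of $M$. So $[A_{W}^{*}M]=M$, and $W$ is unitary. We have shown that
\[
\pi(X)M_{s}=M_{r}.
\]

Let $a\in A_{X}$, $\xi\in\alpha$ and $\eta\in\hbeta$. Then
\[
\pi(X\ket{\eta}a)\zeta\in M_{r},\qquad
\pi(X^{*}\ket{\xi}a)\zeta\in M_{s},\qquad
\pi(X_{\xi,\eta}^{*}a)\zeta\in M,
\]
where the third relation follows from the second by applying $\bra{\eta}$. These relations hold for all $\pi$ and $\zeta$. By Lemma \ref{lemma:tests} i), the third gives $A_{X}^{*}A_{X}\subseteq A_{X}$. By Lemma \ref{lemma:tests} ii), the first two give
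\[
X\ket{\eta}a\in[\ket{\alpha}A_{X}a]\subseteq[\ket{\alpha}A_{X}],\qquad
X^{*}\ket{\xi}a\in[\ket{\hbeta}A_{X}^{*}a]\subseteq[\ket{\hbeta}A_{X}].\qedhere
\]
\end{proof}

\subsection{The main theorem}

We can now characterize the unitaries whose leg is a Hopf $C^{*}$-bimodule.

\begin{theorem}\label{theorem:main}
Let $V$ be a $C^{*}$-pseudo-multiplicative unitary. The following conditions are equivalent:
\begin{enumerate}
\item $(\frakb,H,A,\alpha,\beta,\Delta)$ is a concrete Hopf $C^{*}$-bimodule;
\item $A^{*}A\subseteq A$;
\item $V$ has the Liouville property, and $A$ has a bounded right approximate unit.
\end{enumerate}
If $V$ is weakly regular, they are also equivalent to each of the following:
\begin{enumerate}\setcounter{enumi}{3}
\item $A$ has the Kaplansky property;
\item $V$ has the Liouville property;
\item for every unitary corepresentation $X$, the space $A_{X}$ is a $C^{*}$-algebra and $[X\ket{\hbeta}A_{X}]=[\ket{\alpha}A_{X}]$;
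\item $V\ket{\hbeta}_{1}A\subseteq[\ket{\alpha}_{1}\cL(H)]$;
\item $\Delta(A)\subseteq\cL(H)\ast\cL(H)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly i) implies ii). By Lemma \ref{lemma:kaplansky}, ii) implies iii) and iv), and iv) implies v). By Propositions \ref{proposition:selfadjoint} and \ref{proposition:timmermann}, iii) implies i). From now on, let $V$ be weakly regular.

v) $\Rightarrow$ vi). By Lemma \ref{lemma:excessive} and Proposition \ref{proposition:isometric} i), every unitary corepresentation $X$ satisfies the hypothesis of Proposition \ref{proposition:multiplier}. This gives the stated equation and $A_{X}^{*}A_{X}\subseteq A_{X}$. By Lemma \ref{lemma:kaplansky}, $A_{X}$ has a bounded right approximate unit, so it is a $C^{*}$-algebra by Proposition \ref{proposition:selfadjoint}.

vi) $\Rightarrow$ vii). Take $X=V$.

vii) $\Rightarrow$ ii). For every $\pi$, the unitary $\pi(V)$ maps $\hbeta\otimes[\pi(A)L]$ into $L_{r}$. So $V^{\pi}$ is isometric on this subspace, and Proposition \ref{proposition:multiplier} applies.

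Finally, i) implies viii) by definition. Assume viii). For every $\pi$ and $a\in A$, the projection $E_{r}$ commutes with $\pi(\Delta(a))$, so $\pi(V)^{*}E_{r}\pi(V)$ commutes with $\pi(a\otimes1)$. Compressing to $L_{s}$, we see that $(V^{\pi})^{*}V^{\pi}$ is harmonic. Propositions \ref{proposition:isometric} i) and \ref{proposition:multiplier} now yield ii).
\end{proof}

\begin{remark}
The theorem contains the earlier criteria that involve $C$. Multiplying \eqref{eq:span-C} for $U=V$ by $\bra{\hbeta}_{1}V^{*}$ gives the identity
\[
A=[\bra{\hbeta}_{1}V^{*}(C^{*}\otimes1)V\ket{\hbeta}_{1}],
\]
which goes back to \cite{bs}. If $C\supseteq[\alpha\alpha^{*}]$, the right hand side contains $A^{*}A$. If $C=C^{*}$, it is self-adjoint. In both cases, Remark \ref{remark:weakly-regular} shows that i)--viii) hold for $V$ and for $V^{op}$.
\end{remark}

\begin{corollary}
Let $V$ be weakly regular. Then conditions i)--viii) hold if every superharmonic operator is harmonic. They also hold if $(A\cap A^{*})\otimes1$ is weakly dense in $A\otimes1$ on every fiber of $\hbeta$. \qed
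\end{corollary}

Over the trivial base, we obtain the following partial answer to the question of Maes and Van Daele.

\begin{corollary}
Let $V\in\cL(H\otimes H)$ be a multiplicative unitary such that $C$ is $\sigma$-weakly dense in $\cL(H)$. Then $A$ is a $C^{*}$-algebra if and only if its unit ball is weakly dense in that of $(A\cup A^{*})''$. This is the case if, for positive $p\in\cL(H)$, the inequality $V^{*}(1\otimes p)V\leq1\otimes p$ forces equality. Whenever $A$ is a $C^{*}$-algebra, $V$ is a multiplier of $\mathcal{K}(H)\otimes A$.
\end{corollary}
\begin{proof}
The fibers are the spaces $H\otimes L$, so the Kaplansky property can be tested on $H$. If $P\in\cL(H\otimes L)$ is superharmonic, so is $(\Id\otimes\omega)(P)$ for every normal state $\omega$. If all these slices are harmonic, then $P$ is harmonic. Finally, vi) says that $V$ is a unitary operator on the $C^{*}$-module $H\otimes A$.
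\end{proof}

\section{Examples}\label{section:examples}

We first exhibit a unitary with exactly one self-adjoint leg. We then apply the main theorem to continuous fields of multiplicative unitaries, once to prove that the legs are self-adjoint and once to prove that they are not.

\subsection{A unitary with exactly one self-adjoint leg}

Let $S$ be the Baer--Levi semigroup of all injective maps $\N\to\N$ whose range has infinite complement, with composition as product. Given $x,y\in S$, there is $z\in S$ with $zx=y$. Indeed, $z$ is prescribed on $x(\N)$, and we let it map the complement injectively onto a subset of $\N\setminus y(\N)$ that omits infinitely many points of that set.

We encode the associativity of $S$ in a unitary, in the spirit of Hayashi's canonical fiber functor \cite{hayashi}. Put $\frakH=\ell^{2}(S)$, $\frakB=\frakBo=c_{0}(S)$ and $H=\ell^{2}(S\times S)$. A surjection $m\colon S\times S\to S$ defines a $C^{*}$-factorization, spanned by the operators $\ket{\delta_{x,y}}\bra{\delta_{m(x,y)}}$. The associated representation sends $f$ to multiplication by $f\circ m$, so any two such factorizations are compatible. Let $\alpha$, $\beta$, $\hbeta$ correspond to $m(x,y)=xy$, $m(x,y)=x$, $m(x,y)=y$, respectively. Then
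\[
V(\delta_{x,yz}\otimes\delta_{y,z})=\delta_{x,y}\otimes\delta_{xy,z}\qquad(x,y,z\in S)
\]
is a bijection between orthonormal bases of $\Hsource$ and $\Hrange$.

In the four equations \eqref{eq:intertwine}, both sides are the factorizations defined by the functions $xyz$, $y$, $z$ and $x$, respectively. Both sides of the pentagon equation send $\delta_{x,yzw}\otimes\delta_{y,zw}\otimes\delta_{z,w}$ to $\delta_{x,y}\otimes\delta_{xy,z}\otimes\delta_{xyz,w}$. So $V$ is a $C^{*}$-pseudo-multiplicative unitary.

\begin{proposition}
For this unitary, $A$ is a concrete Hopf $C^{*}$-bimodule, but $\hA$ is not self-adjoint and $V$ is not weakly regular.
\end{proposition}
\begin{proof}
The algebra $A$ is the closed span of the partial isometries
\[
a_{x,y,w}=\sum_{z:\,yz=w}\ket{\delta_{xy,z}}\bra{\delta_{y,z}}\qquad(x,y,w\in S).
\]
Choose $x'\in S$ with $x'xy=y$. Since $x$ is injective, $xyz=xw$ holds if and only if $yz=w$. Thus $a_{x,y,w}^{*}=a_{x',xy,xw}$, and $A=A^{*}$.

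The algebra $C$ is the closed span of the operators $\ket{\delta_{xy,z}}\bra{\delta_{x,yz}}$. Hence $[\delta_{x,y}\mid 1\notin x(\N)]$ is invariant under $C$ but not under $C^{*}$. Likewise, $\hA$ is the closed span of the operators $\sum_{x:\,xy=v}\ket{\delta_{x,y}}\bra{\delta_{x,yz}}$. Hence $[\delta_{x,y}\mid 1\in y(\N)]$ is invariant under $\hA$ but not under $\hA^{*}$.
\end{proof}

\subsection{Continuous fields of quantum groups}\label{subsection:fields}

Let $Y=\N\cup\{\infty\}$ be the one-point compactification of $\N$, and put $\frakH=\ell^{2}(Y)$ and $\frakB=\frakBo=C(Y)$. A continuous field of nonzero Hilbert spaces $(H_{y})_{y\in Y}$ with module of sections $E$ defines a $C^{*}$-factorization $\alpha=\beta=\hbeta=E$ of $H=\bigoplus_{y}H_{y}$. A continuous field of multiplicative unitaries \cite{blanchard} is a unitary on $E\otimes_{C(Y)}E$ whose values $V_{y}$ are multiplicative. It defines a $C^{*}$-pseudo-multiplicative unitary $V=\bigoplus_{y}V_{y}$.

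Since $Y$ is countable, every fiber of $E$ has the form $\bigoplus_{y}H_{y}\otimes L_{y}$. The algebra $C$ is a $C(Y)$-module whose values at $y$ are dense in $C(V_{y})$. So the weak closure of $C\otimes1$ is the product of the weak closures of the algebras $C(V_{y})\otimes1$. In particular, $V$ is weakly regular if all $V_{y}$ are.

Locally compact quantum groups are understood in the sense of \cite{kv} and are assumed to be second countable. In the next result, no semi-regularity and no uniformity in $n$ is required.

\begin{theorem}\label{theorem:fields}
Let each $V_{y}$ be the right regular representation of a locally compact quantum group, and assume that the quantum group at $y=\infty$ is compact, discrete, commutative or cocommutative. Then both legs of $V$ are concrete Hopf $C^{*}$-bimodules.
\end{theorem}
\begin{proof}
Each $C(V_{y})$ and each $A(V_{y})$ is a $C^{*}$-algebra \cite[Section 2]{bsv}. So $V$ is weakly regular, and it suffices to check the Liouville property. An excessive operator commutes with $C(Y)$ and thus has the form $\bigoplus_{y}P_{y}$. For $n\in\N$, the $C^{*}$-algebra $A(V_{n})$ is a direct summand of $A$. Hence $P_{n}$ commutes with $A(V_{n})\otimes1$, as in the proof of Lemma \ref{lemma:kaplansky}.

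It remains to show that the superharmonic operator $P=P_{\infty}$ is harmonic. Put $W=V_{\infty}$ and $N=\hA(W)''$, and let
\[
\hDelta(s)=W^{*}(1\otimes s)W,\qquad
\delta(T)=W_{12}^{*}(1\otimes T)W_{12},\qquad
D=1\otimes P-\delta(P)\geq0.
\]
The pentagon equation gives $(\hDelta\otimes\Id)\delta=(\Id\otimes\delta)\delta$, and hence
\[
(\hDelta\otimes\Id)(D)=1\otimes D+(\Id\otimes\delta)(D).
\]
For each normal state $\omega$, the positive element $s=(\Id\otimes\omega)(D)\in N$ therefore satisfies $\hDelta(s)\geq1\otimes s$. If this inequality always forces equality, then $(\Id\otimes\delta)(D)=0$ and so $D=0$. The quantum group $(N,\hDelta)$ is again of one of the four types, and we treat them in turn.

If it is compact, with faithful Haar state $h$, then $(h\otimes h)(\hDelta(s)-1\otimes s)=0$, and equality follows.

If it is discrete, let $\epsilon$ be the counit and $p_{0}$ its support. Applying $\Id\otimes\epsilon$ shows that $t=s-\epsilon(s)$ is positive. Then $\hDelta(p_{0})(1\otimes t)\hDelta(p_{0})\leq\hDelta(p_{0}tp_{0})=0$, so $(1\otimes t)\hDelta(p_{0})=0$. The slices $(\omega\otimes\Id)\hDelta(p_{0})$, $\omega\in N_{*}$, are weakly dense in $N$, whence $t=0$.

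If $N=L^{\infty}(G)$, then $s(xy)\geq s(y)$ for almost all $(x,y)$. So $s(z)\geq s(y)$ for almost all $(z,y)$, and $s$ is constant.

Finally, let $N$ be the group von Neumann algebra of $G$, with $\hDelta(\lambda_{x})=\lambda_{x}\otimes\lambda_{x}$. Let $T\in N\,\bar\otimes\,L^{\infty}(G)$ be the unitary given by $x\mapsto\lambda_{x}$. Then $T(1\otimes s)T^{*}=\hDelta(s)\geq s\otimes1$ by cocommutativity. Put $s_{x}=\lambda_{x}^{*}s\lambda_{x}$. For every normal state $u$ and every unit vector $\eta\in C_{c}(G)$, we get
\[
\langle\eta|s\eta\rangle\geq\int_{G}|\eta(x)|^{2}u(s_{x})\,dx.
\]
Each $\hDelta(s_{x})$ dominates both $s_{x}\otimes1$ and $1\otimes s_{x}$. So the convolution of two normal states $u,v$ satisfies $(u\ast v)(s_{x})\geq\max(u(s_{x}),v(s_{x}))$. The continuous functions $x\mapsto u(s_{x})$ thus form an upward directed family with pointwise supremum $\|s\|$. By Dini's theorem, $\langle\eta|s\eta\rangle\geq\|s\|$, and $s$ is a scalar.

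The same argument applies to $V^{op}$, since the four types are permuted by duality and preserved by flipping the comultiplication.
\end{proof}

\subsection{Weak regularity is not sufficient}

We use the quantum $ax+b$ group of Woronowicz and Zakrzewski \cite{wz}, with deformation parameter $\hbar=\pi/3$. On $L^{2}(\R)$, let $x$ be the position operator and $p=-i\hbar\,d/dx$. For a bounded continuous function $f$ on $\R$, put
\[
W_{f}=f(Z)\,e^{-ix\otimes p/\hbar},\qquad\text{where }Z=(p-x)\otimes1+1\otimes x.
\]
Woronowicz's function $V_{\theta}$, where $\theta=2\pi/\hbar$, is a form of the quantum dilogarithm \cite{w00,dssv}:
\[
V_{\theta}(z)=\exp\Big(-\int_{\R+i0}\frac{e^{-izw}}{4\sinh(\pi w)\sinh(\hbar w/2)}\,\frac{dw}{w}\Big),
\qquad|\operatorname{Im}z|<\pi+\hbar/2.
\]
For real $z$, put
\[
f_{0}(z)=\overline{V_{\theta}(z)},\qquad
f_{1}(z)=\overline{V_{\theta}(z-\pi i)},\qquad
f_{2}(z)=-ie^{\pi z/\hbar}f_{1}(z).
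\]
These functions have no zeros. Shifting the contour upwards, or downwards across the pole at $0$, shows that all three are bounded and that $f=f_{0}$ and $f=f_{1}$ satisfy
\begin{equation}\label{eq:asymptotics}
f(z)=1+O(e^{\varepsilon z})\quad(z\to-\infty),\qquad
f(z)=c\,e^{iz^{2}/2\hbar}+O(e^{-\varepsilon z})\quad(z\to+\infty)
\end{equation}
for some $\varepsilon>0$ and some constant $c$, which is $0$ for $f_{1}$.

Let $K=L^{2}(\R)\otimes\mathbb{C}^{2}=K_{+}\oplus K_{-}$, and denote the matrix units on $\mathbb{C}^{2}$ by $e_{\pm\pm}$. Represent the three generators of the quantum $ax+b$ group on $K$ by $e^{p}\otimes1$, $e^{x}\otimes(e_{++}-e_{--})$ and $1\otimes(e_{+-}+e_{-+})$. The multiplicative unitary of \cite{wz}, recalled in \cite[Section 5]{sw}, then takes the form
\begin{equation}\label{eq:wz}
\begin{aligned}
W={}&W_{f_{0}}\otimes(e_{++}\otimes e_{++}+e_{--}\otimes e_{--})
+W_{f_{1}}\otimes(e_{++}\otimes e_{--}+e_{--}\otimes e_{++})\\
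&+W_{f_{2}}\otimes(e_{+-}\otimes e_{-+}+e_{-+}\otimes e_{+-}),
\end{aligned}
\end{equation}
where the two copies of $L^{2}(\R)$ are written first. It is modular \cite{sw}. It restricts to the multiplicative unitary $W_{f_{0}}$ on $K_{+}\otimes K_{+}$, which belongs to the quantum plane studied in \cite{ip}.

\begin{lemma}\label{lemma:dense}
If $f$ is bounded and continuous and satisfies \eqref{eq:asymptotics}, then the operators $\bra{\xi}_{1}W_{f}\ket{\eta}_{2}$, where $\xi,\eta\in L^{2}(\R)$, span a $\sigma$-weakly dense subspace of $\cL(L^{2}(\R))$.
\end{lemma}
\begin{proof}
Let $\mathcal{G}$ be the Fourier multiplier on tempered distributions that multiplies $z\mapsto e^{ikz}$ by $e^{i\hbar k^{2}/2}$, and put $g=\mathcal{G}f$. Up to a nonzero constant and the factor $e^{-iy^{2}/2\hbar}$, the distribution $g(y)$ is the Fourier transform
\[
\int e^{iyz/\hbar}\,e^{-iz^{2}/2\hbar}f(z)\,dz.
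\]
By \eqref{eq:asymptotics}, the function $e^{-iz^{2}/2\hbar}f(z)$ is the sum of $1_{(-\infty,0]}(z)e^{-iz^{2}/2\hbar}$, of $c1_{(0,\infty)}(z)$, and of an exponentially decreasing function. The transform of the first summand is a Fresnel integral times a Gaussian phase, and hence entire. The transform of the second becomes constant when multiplied by $y$, and that of the third is real-analytic. So $yg(y)$ is a real-analytic function. It is nonzero because $e^{-iz^{2}/2\hbar}f(z)$ is not constant. Hence $g$ is continuous on $\R\setminus\{0\}$ and nonzero on a dense subset.

Let $\eta,\varphi\in C_{c}^{\infty}(\R)$ have disjoint supports, and define $\xi$ by $\overline{\xi(s)}=\int\varphi(v)e^{ivs/\hbar}\,dv$. Put $w(u,v)=e^{-iup/\hbar}e^{ivx/\hbar}$. We claim that
\begin{equation}\label{eq:weyl}
\bra{\xi}_{1}W_{f}\ket{\eta}_{2}=\iint\eta(u)\varphi(v)\,g(u-v)\,w(u,v)\,du\,dv.
\end{equation}
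If $f$ is replaced by $z\mapsto e^{ikz}$, this follows from the formula
\[
\big(e^{ikZ}e^{-ix\otimes p/\hbar}(\zeta\otimes\eta)\big)(s,t)
=e^{ik(t-s)-i\hbar k^{2}/2}\,\zeta(s+\hbar k)\,\eta(t-s-\hbar k)
\]
and the substitution $u=t-s-\hbar k$. For general $f$, take a matrix coefficient of \eqref{eq:weyl} between two Schwartz functions. The left hand side becomes the integral of $f$ against a finite complex spectral measure of $Z$. The right hand side becomes $\langle\mathcal{G}f,\chi\rangle=\int f\,\mathcal{G}\chi\,dz$ for some $\chi\in C_{c}^{\infty}(\R\setminus\{0\})$ that does not depend on $f$. The two finite measures agree on all exponentials, so they are equal. This proves the claim.

Suppose that a trace class operator $T$ annihilates all the operators \eqref{eq:weyl}. Then $g(u-v)\Tr(Tw(u,v))=0$ whenever $u\neq v$. By continuity, $\Tr(Tw(u,v))=0$ for all $u,v$. The Weyl operators span a $\sigma$-weakly dense subspace, so $T=0$.
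\end{proof}

In the setting of Subsection \ref{subsection:fields}, let
\[
E=\{\xi\in C(Y,K)\mid\xi(\infty)\in K_{+}\},\qquad
V_{n}=W\quad(n\in\N),\qquad V_{\infty}=W_{f_{0}}.
\]
The module $E\otimes_{C(Y)}E$ consists of the continuous functions $Y\to K\otimes K$ whose value at $\infty$ lies in $K_{+}\otimes K_{+}$. It is preserved by $W$ and $W^{*}$. So $(V_{y})_{y}$ is a continuous field and defines a $C^{*}$-pseudo-multiplicative unitary $V$.

\begin{theorem}
The unitary $V$ is weakly regular, and each $C(V_{y})$ is $\sigma$-weakly dense in $\cL(H_{y})$. Neither $A$ nor $\hA$ is a $C^{*}$-algebra, and $\Delta(A)$ is not contained in $\cL(H)\ast\cL(H)$.
\end{theorem}
\begin{proof}
Lemma \ref{lemma:dense} for $f_{0}$ shows that $C(W_{f_{0}})$ is $\sigma$-weakly dense. By \eqref{eq:wz}, the algebra $C(W)$ contains $\bra{\xi}_{1}W_{f_{1}}\ket{\eta}_{2}\otimes e_{-+}$ and $\bra{\xi}_{1}W_{f_{1}}\ket{\eta}_{2}\otimes e_{+-}$ for all $\xi,\eta\in L^{2}(\R)$. Its $\sigma$-weak closure is an algebra, so it equals $\cL(K)$ by Lemma \ref{lemma:dense} for $f_{1}$. Thus $V$ is weakly regular.

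We show that condition vii) of Theorem \ref{theorem:main} fails. Let $q_{n}$ be the projection of $\Hrange=\bigoplus_{y}H_{y}\otimes H_{y}$ onto the subspace $K_{-}\otimes K$ of the $n$-th summand. For $\xi\in E$, the component of $\xi(n)$ in $K_{-}$ tends to $0$. Hence
\[
\lim_{n\to\infty}\|q_{n}T\|=0\quad\text{for all }T\in[\ket{\alpha}_{1}\cL(H)].
\]

By \eqref{eq:wz}, the restriction of $W$ to $K_{+}\otimes K_{-}$ has two components: $W_{f_{1}}$, with values in $K_{+}\otimes K_{-}$, and $W_{f_{2}}$, with values in $K_{-}\otimes K_{+}$. Both are injective, because $f_{1}$ and $f_{2}$ have no zeros. We can therefore choose $\xi,\eta\in K_{+}$ and a unit vector $\zeta\in K_{-}$ such that the vector $\zeta'=\bra{\xi}_{1}W\ket{\eta}_{1}\zeta\in K_{-}$ is nonzero. Regard $\xi$ and $\eta$ as constant sections. Evaluating on $\zeta\in H_{n}$, we find
\[
\|q_{n}V\ket{\eta}_{1}a_{\xi,\eta}\|\geq\|W_{f_{2}}(\eta\otimes\zeta')\|>0\quad\text{for all }n\in\N.
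\]
So vii) fails. By Theorem \ref{theorem:main}, conditions ii) and viii) fail as well, which proves the assertions about $A$.

The restriction of $\Sigma W^{*}\Sigma$ to $K_{+}\otimes K_{-}$ also has two injective components, with values in $K_{+}\otimes K_{-}$ and $K_{-}\otimes K_{+}$. The same argument therefore applies to $V^{op}$ and shows that $\hA$ is not a $C^{*}$-algebra.
\end{proof}

\end{document}
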